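\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,textwidth=5.9in,top=1.1in,bottom=1.1in,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
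\allowdisplaybreaks

\title{The long wave limit of the good Boussinesq equation in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that long wave solutions of the good Boussinesq equation on the line converge to two counterpropagating Korteweg--de Vries solutions in $H^s$ for every $s\geq-1$. This was known for $s\geq-\frac12$, and it fails for $s<-1$. When $s<-\frac12$, the $H^{-\frac12}$ norm of the data may grow as the long wave parameter $\epsilon$ tends to zero. We show that the sharp restriction on its growth is $o(\epsilon^{-\frac12})$. At this threshold the approximation holds after an explicit quadratic correction to the initial data, and beyond it solutions can be unbounded. The proof uses the Miura map and iterated B\"acklund transformations.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns real-valued solutions on the line of the good Boussinesq equation
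\[
u_{tt}-\tfrac43u_{xx}+\tfrac13u_{xxxx}+\tfrac43(u^2)_{xx}=0
\]
in the long wave regime $u(t,x)=\epsilon^2u^\epsilon(\epsilon^3t,\epsilon x)$, $0<\epsilon\leq1$. Our normalizations are those of \cite{HG}. Setting $(u^\epsilon,u^\epsilon_t)=(q,r_x)$ gives the system
\eq{gB}{\tag{gB$^\epsilon$}
q_t=r_x,\qquad \epsilon^2r_t=\bigl(\tfrac4{3\epsilon^2}q-\tfrac13q_{xx}-\tfrac43q^2\bigr)_x,
}
whose linear part is diagonalized by
\[
v^\pm:=\tfrac12\bigl(q\mp\epsilon^2\Lambda_\epsilon^{-1}r\bigr),\qquad \Lambda_\epsilon:=\sqrt{\tfrac43-\tfrac13\epsilon^2\p_x^2}.
\]
We identify $(q,r)$ with $v=(v^+,v^-)$ and write $H^s$ for $H^s\times H^s$. Formally, the two components of $u^\epsilon=v^++v^-$ decouple as $\epsilon\to0$ and follow the Korteweg--de Vries equations
\eq{KdVpm}{\tag{KdV$^{\epsilon,\pm}$}
w^\pm_t\pm\tfrac2{\sqrt3\epsilon^2}w^\pm_x=\pm\tfrac1{4\sqrt3}\bigl(w^\pm_{xxx}+8w^\pm w^\pm_x\bigr).
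}

Schneider \cite{Sch} justified an approximation of this type for smooth, localized solutions of a related Boussinesq model. For \eqref{gB}, Hong and Yang \cite{HY} treated data in $H^s$ with $s>0$, and Hong and Jang \cite{HJ} extended their result to logarithmically long times. The best result in terms of regularity is that of Harrop-Griffiths \cite[Theorem 1.1]{HG}, who proved convergence in $H^s$ for data in $H^s$ whenever $s\geq-\frac12$. For the analogous limit of the Fermi--Pasta--Ulam system, Koch and Liu \cite{KL} reach $s>-\frac34$ locally in time.

The exponent $-\frac12$ is the well-posedness threshold for \eqref{gB} at fixed $\epsilon$; see \cite{Kis}, and \cite{CS,HG} for the global theory. The limiting equation is better behaved. It is well-posed in $H^{-1}$ by the theorem of Killip and Vi\c san \cite{KV}, and ill-posed in every larger Sobolev space $H^s$ by that of Molinet \cite{Mol}. Our first result shows that the long wave limit holds on the whole well-posedness range of KdV.

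Let $P_{\leq N}$ and $P_{>N}$ denote the sharp Fourier projections. We call a family $f^\epsilon$ \emph{bounded and equicontinuous} in $H^s$ if
\[
\limsup_{\epsilon\to0}\|f^\epsilon\|_{H^s}<\infty\qquad\text{and}\qquad\lim_{N\to\infty}\limsup_{\epsilon\to0}\|P_{>N}f^\epsilon\|_{H^s}=0.
\]
Every convergent family has this property.

\begin{thrm}[The long wave limit]\label{t:main}
Let $s\geq-1$. Suppose that $v_0^\epsilon\in H^{-\frac12}$ is bounded and equicontinuous in $H^s$, and that
\eq{sub}{
\lim_{\epsilon\to0}\epsilon\|v_0^\epsilon\|_{H^{-\frac12}}^2=0.
}
Then for small $\epsilon$ the solution $v^\epsilon$ of \eqref{gB} with data $v_0^\epsilon$ is global. If $w^{\epsilon,\pm}$ solve \eqref{KdVpm} with data $v_0^{\epsilon,\pm}$, then for all $T>0$,
\eq{conv}{
\lim_{\epsilon\to0}\sup_{|t|\leq T}\|v^{\epsilon,\pm}(t)-w^{\epsilon,\pm}(t)\|_{H^s}=0.
}
In particular,
\eq{conv u}{
\lim_{\epsilon\to0}\sup_{|t|\leq T}\|u^\epsilon(t)-w^{\epsilon,+}(t)-w^{\epsilon,-}(t)\|_{H^s}=0.
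}
If $v_0^\epsilon\to w_0$ in $H^s$, the same holds with $w^{\epsilon,\pm}(0)=w_0^\pm$.
\end{thrm}

Condition \eqref{sub} is automatic when $s\geq-\frac12$, so this contains \cite[Theorem 1.1]{HG}. It also places no restriction on the limit. By dominated convergence, $P_{\leq1/\epsilon}w_0$ satisfies \eqref{sub} for every $w_0\in H^{-1}$, which gives the following.

\begin{cor}
Let $s\geq-1$ and $w_0^\pm\in H^s$, and let $w^{\epsilon,\pm}$ be the corresponding solutions of \eqref{KdVpm}. For small $\epsilon$ there are smooth global solutions of \eqref{gB} satisfying \eqref{conv} for all $T>0$.
\end{cor}

It is natural to ask whether \eqref{sub} can be dropped. It cannot, because waves of frequency $\gg1/\epsilon$ may be invisible in $H^s$ and still generate long waves. Their effect is described by
\eq{mu}{
\mu_\epsilon[v]:=\epsilon^2\Lambda_\epsilon^{-1}\bigl(Jq\cdot Jr\bigr),\qquad\text{where}\quad J:=\p_x^{-1}P_{>1/\epsilon}.
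}

\begin{thrm}[The threshold case]\label{t:crit}
Let $-1\leq s<-\frac12$. Suppose that $v_0^\epsilon\in H^{-\frac12}$ is bounded and equicontinuous in $H^s$, and that $\limsup_{\epsilon\to0}\epsilon\|v_0^\epsilon\|_{H^{-1/2}}^2<\infty$. Then $v^\epsilon$ is global for small $\epsilon$, and the following hold for each $T>0$.
\begin{enumerate}[(i)]
\item If $\tilde w^{\epsilon,\pm}$ solve \eqref{KdVpm} with data $v_0^{\epsilon,\pm}\mp\mu_\epsilon[v_0^\epsilon]$, then
\[
\lim_{\epsilon\to0}\sup_{|t|\leq T}\bigl\|v^{\epsilon,\pm}(t)\mp\mu_\epsilon[v^\epsilon(t)]-\tilde w^{\epsilon,\pm}(t)\bigr\|_{H^s}=0.
\]
In particular, $u^\epsilon-\tilde w^{\epsilon,+}-\tilde w^{\epsilon,-}\to0$ in $C([-T,T];H^s)$.
\item The uncorrected approximation \eqref{conv u}, with $w^{\epsilon,\pm}(0)=v_0^{\epsilon,\pm}$, holds if and only if $\mu_\epsilon[v_0^\epsilon]\to0$ in $H^s$.
\end{enumerate}
\end{thrm}

From these results we deduce that both \eqref{sub} and the range of $s$ are optimal.

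\begin{thrm}[Sharpness]\label{t:sharp}\leavevmode
\begin{enumerate}[(i)]
\item For each $\eta>0$ there are $v_0^\epsilon\in H^\infty$, tending to zero in $H^s$ for all $s<-\frac12$, with $\epsilon\|v_0^\epsilon\|_{H^{-1/2}}^2\leq\eta$ and $\lim_{\epsilon\to0}\|u^\epsilon(1)\|_{H^{-1}}>0$.
\item If $\eta=\eta(\epsilon)\to\infty$, however slowly, such data can be chosen so that the solutions are global and $\|u^\epsilon(1)\|_{H^{-1}}\to\infty$.
\item For each $s<-1$ there are $v_0^\epsilon,w_0\in H^\infty$ satisfying \eqref{sub} and $v_0^\epsilon\to w_0$ in $H^s$, for which \eqref{conv u} fails with $w^{\epsilon,\pm}(0)=w_0^\pm$.
\end{enumerate}
\end{thrm}

Our convergence results give no rate and concern fixed time intervals, so they do not supersede the quantitative estimates of \cite{HJ,HY} at positive regularity.

The proof in \cite{HG} rests on Lipschitz bounds for the solution map that are uniform in $\epsilon$. These are unavailable below $H^{-\frac12}$, even for one value of $\epsilon$. We use complete integrability instead. The first step is an a priori estimate that is uniform in both $t$ and $\epsilon$. Here $\|f\|_{H^s_k}^2:=\int(k^2+\xi^2)^s|\hat f|^2\,d\xi$.

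\begin{thrm}[A priori estimates]\label{t:AP}
There is a constant $C$ with the following property. Suppose that $R\geq1$, that $\|v_0\|_{H^{-1}}^2+\epsilon\|v_0\|_{H^{-1/2}}^2\leq R^2$, and that $CR^2\leq k\leq\frac1{2\epsilon}$. Then the solution of \eqref{gB} is global, and for $-1\leq s<-\frac12$,
\[
\sup_{t\in\R}\|v(t)\|_{H^s_k}\lesssim_s\|v_0\|_{H^s_k}+k^{s+\frac12}R^2.
\]
\end{thrm}

We obtain this by factoring the third order Lax operator, which gives the Miura map of Fordy and Gibbons \cite{FG}; see also \cite{CL}. We choose the spectral parameter so that two characteristic roots nearly collide. The Boussinesq Miura map then degenerates to that of KdV, whose use in $H^{-1}$ was developed in \cite{BK,KPST,KKL}. The correction \eqref{mu} is the one term that survives the degeneration without a KdV counterpart. Frequencies above $1/\epsilon$ are controlled by the perturbation determinant of \cite{HG}, together with a new bound for its cubic term.

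To identify the limit, we use a discrete version of the method of commuting flows of \cite{KV}. From that paper we also take the role of equicontinuity and the use of the reciprocal of the diagonal Green's function as an unknown. In place of its Hamiltonian flows we use the B\"acklund transformation of KdV \cite{WE}. Regarding this transformation as a time step is classical \cite{LB,NC}, as is obtaining its Boussinesq analogue by permuting factors \cite{Adl}. We show that the two transformations agree as $\epsilon\to0$, and that the same long sequence of B\"acklund steps approximates both flows in $H^{-1}$. Along the way we prove an approximate form of the identity defining the Green solutions of \cite{KMV}. Ouyang \cite{Ouy} recently proved that such solutions are unique. We do not use that theorem, and our comparison needs no compactness in space.

Section~\ref{s:Miura} sets up the two Miura maps. Section~\ref{s:AP} proves Theorem~\ref{t:AP} and identifies the correction. Section~\ref{s:B} contains the comparison argument, and Section~\ref{s:LW} completes the proofs of Theorems~\ref{t:main}, \ref{t:crit}, and~\ref{t:sharp}.

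\section{The Miura map}\label{s:Miura}

We write $f'=\p f=\p_xf$. If $Y$ is a function space, $\R+Y$ consists of functions $f$ with $f-f_\infty\in Y$ for a constant $f_\infty$, normed by $|f_\infty|+\|f-f_\infty\|_Y$. A function is \emph{smooth} if it differs from a constant by an element of $H^\infty$, or of $C^\infty_tH^\infty_x$ if it depends on time. A $C^\infty$ map that commutes with translations preserves smoothness. By the uniform contraction principle, this applies to every fixed point constructed below.

The symbols $O(\cdot)$ and $o(1)$ refer to $\epsilon\to0$ with all other parameters fixed. These symbols, and the notions of boundedness and equicontinuity, are uniform in $t\in\R$ unless an interval is specified. We freely use $L^1\subset H^{-1}$ and
\[
\|f\|_{L^\infty}^2\leq\|f\|_{L^2}\|f'\|_{L^2},\qquad\|fg\|_{H^{-1}}\lesssim\|f\|_{H^{-1}}\bigl(\|g\|_{L^\infty}+\|g'\|_{L^2}\bigr).
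\]
For $s<0$, a bounded family is equicontinuous in $H^s$ if and only if $\limsup_{\epsilon\to0}\|f^\epsilon\|_{H^s_k}\to0$ as $k\to\infty$. For $-1<s<0$ and $1\leq k\leq k'\leq\infty$ we have
\eq{integrate}{
\|f\|_{H^s_k}^2\simeq_s\int_k^{k'}\kappa^{2s+1}\|f\|_{H^{-1}_\kappa}^2\,d\kappa+\|f\|_{H^s_{k'}}^2.
}

Set $E_\epsilon(v):=\epsilon\|v\|_{H^{-1/2}_{1/\epsilon}}^2\leq\epsilon\|v\|_{H^{-1/2}}^2$. After rescaling, \cite[Theorems 1.2 and 1.6]{HG} say that there is $\delta>0$ such that \eqref{gB} is globally well-posed in each $H^s$, $s\geq-\frac12$, for data with $\epsilon E_\epsilon(v_0)<\delta$, and that
\eq{E}{
\sup_{t\in\R}E_\epsilon(v(t))\lesssim E_\epsilon(v_0).
}

We define a moving frame by $f^\flat(t,x):=f(4\sqrt3t,x-8t/\epsilon^2)$. If $w^-$ solves \eqref{KdVpm} with the lower sign, then $U=-\frac43(w^-)^\flat$ solves
\eq{KdV}{\tag{KdV}
U_t=-U'''+6UU'.
}
This equation is globally well-posed in $H^s$ for $s\geq-1$ \cite{KV}, and it preserves $H^\infty$ \cite{BS}. Bounded sets of data in $H^s$ have orbits that are bounded for all time \cite{KVZ,KT}. For $s\geq-\frac12$, the flow is Lipschitz on bounded sets and bounded time intervals \cite{KPV}.

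\begin{lem}\label{l:res}
Let $|k|\geq1$ and $\|a-k\|_{L^2}\leq K$. Then $\p+a$ is injective on bounded functions, and for $1\leq p_1\leq p_2\leq\infty$,
\[
\|(\p+a)^{-1}\|_{L^{p_1}\to L^{p_2}}\lesssim_K|k|^{\frac1{p_1}-\frac1{p_2}-1},\qquad k(\p+a)^{-1}1\simeq_K1.
\]
With bounds depending only on $k$ and $K$, the inverse maps $H^{-1}\to L^2$ and $\R+L^2\to\R+H^1$. It sends the constant part $f_\infty$ to $f_\infty/k$.
\end{lem}
\begin{proof}
The inverse has kernel $\sgn(k)1_{k(x-y)>0}\exp(-\int_y^xa)$, and
\[
\Bigl|\int_y^x(a-k)\Bigr|\leq\tfrac12|k||x-y|+\tfrac12K^2.
\]
This gives injectivity and the displayed bounds. If $f\in L^2$ and $g=(\p+a)^{-1}f$, then $g\in L^2\cap L^\infty$, so $g'=f-ag\in L^2$. The bound on $H^{-1}$ follows by duality. For constants, use $k(\p+a)^{-1}1=1-(\p+a)^{-1}(a-k)$.
\end{proof}

The Miura map for KdV is $\cM_k(A):=A'+2kA+A^2$, where $|k|\geq1$.

\begin{lem}\label{l:M}
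The map $\cM_k\colon L^2\to H^{-1}$ is injective and is bi-Lipschitz on bounded sets. If $\|A\|_{L^2}\leq K$, its range contains a ball about $\cM_k(A)$ on which the inverse is $C^\infty$ and Lipschitz, with radius and Lipschitz constant depending only on $k$ and $K$. Moreover,
\[
\|\cM_k(A)\|_{H^{-1}_k}\lesssim\|A\|_{L^2}+|k|^{-\frac12}\|A\|_{L^2}^2.
\]
If $\|U\|_{H^{-1}_k}\ll|k|^{\frac12}$, then $U$ is in the range and $\|\cM_k^{-1}U\|_{L^2}\lesssim\|U\|_{H^{-1}_k}$.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{l:res} and
\[
\cM_k(A_1)-\cM_k(A_2)=(\p+2k+A_1+A_2)(A_1-A_2).
\]
For the second, solve $D=(\p+2k+2A)^{-1}(U-\cM_k(A)-D^2)$ by contraction in $L^2$. The last two claims follow from $\|f\|_{H^{-1}_k}\lesssim|k|^{-1/2}\|f\|_{L^1}$ and the same contraction with $A=0$.
\end{proof}

For $U$ in the range of $\cM_k$, we write
\[
m_k=m_k[U]:=k+\cM_k^{-1}U,\qquad\beta_k(U):=\|m_k-k\|_{L^2},
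\]
so that $m_k'+m_k^2=U+k^2$. Given $\vk\geq1$, define $\gamma=\gamma[U]$ by $1/\gamma=(2m_\vk-\p)^{-1}1$. This is the reciprocal of the diagonal Green's function of $-\p^2+U+\vk^2$. We have $\gamma\in2\vk+H^1$ and $\gamma'=\gamma^2-2m_\vk\gamma$. It follows that $U$ is also in the range of $\cM_{-\vk}$, and that
\begin{gather}
m_{\pm\vk}=\pm\tfrac\gamma2-\tfrac{\gamma'}{2\gamma},\qquad\tfrac1\gamma=(\p-2m_{-\vk})^{-1}1,\label{m gamma}\\
(U+\vk^2)\gamma=-\tfrac12\gamma''+\tfrac{3(\gamma')^2}{4\gamma}+\tfrac14\gamma^3.\label{U gamma}
\end{gather}
Consider a set on which $\beta_\vk$ is bounded. There $\gamma$ is bounded above and away from zero, and $U\mapsto\gamma-2\vk$ is bounded and bi-Lipschitz from $H^{-1}$ to $H^1$. This follows from the resolvent identity and \eqref{m gamma}. Consequently,
\[
\cF(U):=\bigl[(2U-4\vk^2)\gamma\bigr]'
\]
is bounded and Lipschitz from such a set into $H^{-2}$.

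We will twice use the following fact. For smooth $a,z$ with $a_\infty=\vk$,
\eq{transport}{
a_t=(z'+2az)'\quad\text{and}\quad\tfrac1g=(\p+2a)^{-1}1\qquad\Longrightarrow\qquad g_t=(2zg)'.
}
Indeed, with $G=1/g$, the operator $\p+2a$ sends both $G_t$ and $2(zG'-z'G)$ to $-2a_tG$.

\begin{lem}\label{l:KdV}
Let $U$ be an $H^\infty$ solution of \eqref{KdV} with $U(0)$ in the range of $\cM_k$. Then $U(t)$ stays in the range, $\beta_k(U(t))$ is constant, and $U-2m_k'$ solves \eqref{KdV}. If $k=\vk$, then $\p_t\gamma[U]=\cF(U)$.
\end{lem}
\begin{proof}
While $m=m_k$ exists, Miura's identity reads
\[
U_t+U'''-6UU'=(\p+2m)\bigl(m_t+m'''-6(m^2-k^2)m'\bigr).
\]
Thus $m_t=-m'''+6(m^2-k^2)m'$. This equation conserves $\|m-k\|_{L^2}$, so $m$ exists for all time by Lemma~\ref{l:M}. It is also invariant under $m\mapsto-m$, which shows that $U-2m'$ is a solution. Finally, $a=-m_{-\vk}$ satisfies $a_t=(z'+2az)'$ with $z=a^2-a'-3\vk^2=U-2\vk^2$. Now apply \eqref{m gamma} and \eqref{transport}.
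\end{proof}

By Lemmas~\ref{l:M} and~\ref{l:KdV}, $\|U(t)\|_{H^{-1}_k}\lesssim\|U(0)\|_{H^{-1}_k}$ whenever $k\gg1+\|U(0)\|_{H^{-1}}^2$. Together with \eqref{integrate}, this recovers the fact from \cite{KV} that \eqref{KdV} preserves boundedness and equicontinuity in $H^s$ for $-1\leq s<0$.

We turn to the Boussinesq equation. Its Miura map $(a,b)\mapsto(\cP,\cR)$ is given by
\[
\cP:=-a'-\tfrac12a^2-\tfrac32b^2,\qquad\cR:=-b''-3ab'-a'b+2b^3-2a^2b.
\]
Equivalently,
\eq{factor}{
\p^3+\cP\p+\p\cP+\cR=(\p-b+a)(\p+2b)(\p-b-a).
}
Suppose $(a,b)$ is replaced by $(a+d,b+e)$, and put $\bar a=a+\frac d2$, $\bar b=b+\frac e2$. Expanding shows that the increments of $\cP$ and $\cR$ satisfy
\eq{diff}{
\begin{gathered}
\Delta\cP=-(d'+\bar ad+3\bar be),\qquad\Delta\cR+2\bar b\,\Delta\cP=-(\p+2\bar a)n+\tfrac12e(e^2-d^2),\\
\text{where}\quad n:=e'+\bar ae+3\bar bd.
\end{gathered}
}
The modified Boussinesq system is
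\eq{mB}{\tag{mB$^\epsilon$}
\epsilon a_t=(b'+2ab)',\qquad3\epsilon b_t=(a^2-a'-3b^2)'.
}
With $p=q-\frac1{2\epsilon^2}$ and $\varrho=\epsilon r+\text{const}$, the system \eqref{gB} becomes
\eq{p sys}{
\epsilon p_t=\varrho',\qquad-3\epsilon\varrho_t=p'''+8pp'.
}

\begin{lem}\label{l:mB}
Let $(a,b)=(k+A,\ell+B)$ be smooth on a time interval, with $(a_\infty,b_\infty)=(k,\ell)$. If $(a,b)$ solves \eqref{mB}, then $(\cP,\cR)$ solves \eqref{p sys} and $\int A^2+3B^2\,dx$ is conserved. Conversely, if $(\cP,\cR)$ solves \eqref{p sys} and $|k|,|k\pm3\ell|\geq1$, then $(a,b)$ solves \eqref{mB}.
\end{lem}
\begin{proof}
Consider the linearization of \eqref{diff} in the direction
\[
d=(b'+2ab)',\qquad e=\tfrac13(a^2-a'-3b^2)'.
\]
One computes
\begin{gather*}
ad+3be=(ab'-a'b+2a^2b-2b^3)',\\
3n=-a'''+aa''+2(a')^2+2a^2a'-6(b')^2+3bb''+12abb'+18a'b^2,\\
(\p+2a)(3n)+6b\cR'=\cP'''+8\cP\cP'.
\end{gather*}
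The first line shows that the variation of $\cP$ is $\cR'$. The last then shows that the variation of $\cR$ is $-\frac13(\cP'''+8\cP\cP')$. So the Miura map carries the vector field of \eqref{mB} to that of \eqref{p sys}. The first line also shows that $Ad+3Be$ has integral zero, which is the conservation law.

For the converse, it suffices to show that the linearized map is injective on $H^\infty$. If it annihilates $(d,e)$, then $(\p+2a)n=0$ and $(\p+a\pm3b)(d\pm e)=\pm n$. Lemma~\ref{l:res} gives $n=0$ and then $d=e=0$.
\end{proof}

The constant states with $q=0$ are $(k,\pm\ell_k)$, where
\[
\ell_k:=\sqrt{(\epsilon^{-2}-k^2)/3}.
\]

\section{A priori estimates}\label{s:AP}

Let $1\leq k\leq\frac1{2\epsilon}$ and $\ell=\pm\ell_k$. Then $|\ell|\simeq|k\pm3\ell|\simeq\epsilon^{-1}$ and $|k\pm3\ell|\geq1$. We seek $V=(A,B)$ such that
\[
\cP(k+A,\ell+B)=q-\tfrac1{2\epsilon^2},\qquad\cR(k+A,\ell+B)=\epsilon r+\cR(k,\ell).
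\]
These equations are equivalent to
\begin{align}
(\p+k)A+3\ell B&=-q-\tfrac12(A^2+3B^2),\label{inv1}\\
(\p+2k)\bigl[(\p+k)B+3\ell A\bigr]&=-\epsilon r-2\ell q-\cN,\label{inv2}
\end{align}
where
\[
\cN:=2AB'+(\p+4k)(AB)+3\ell(A^2-B^2)+2A^2B-2B^3.
\]
We solve them in the norm $\|f\|_X:=\|\la\epsilon\xi\ra^{1/2}\hat f\|_{L^2}$.

\begin{lem}\label{l:inv}
Suppose that $\|v\|_{H^{-1}_k}^2+E_\epsilon(v)\leq\rho^2\ll k$. For each sign of $\ell$, the system \eqref{inv1}--\eqref{inv2} has a solution with $\|V\|_X\lesssim\rho$ that depends smoothly on $v$. It splits as $V=V_\lin+V_\nl$, where $V_\lin$ solves the linearized system and
\eq{V bounds}{
\sum_{\ell=\pm\ell_k}|\hat V_\lin(\xi)|\simeq\frac{|\hat v(\xi)|}{k+|\xi|},\qquad|\hat V_\nl(\xi)|\lesssim\frac{\rho^2}{\la\epsilon\xi\ra^{1/2}(k+|\xi|)}.
}
\end{lem}
\begin{proof}
The system can be written as
\[
A\pm B=-(\p+k\pm3\ell)^{-1}\Bigl[q+\tfrac12(A^2+3B^2)\pm(\p+2k)^{-1}(\epsilon r+2\ell q+\cN)\Bigr].
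\]
The first multiplier has symbol of size $\epsilon\la\epsilon\xi\ra^{-1}\lesssim(k+|\xi|)^{-1}$. Hence
\[
|\hat V_\lin|\simeq\frac\epsilon{\la\epsilon\xi\ra}\Bigl(|\hat q|+\frac{|\epsilon\hat r+2\ell\hat q|}{k+|\xi|}\Bigr).
\]
Since $|\hat v|\simeq|\hat q|+\epsilon^2\la\epsilon\xi\ra^{-1}|\hat r|$, summing over the two signs gives the first part of \eqref{V bounds}. Treating $|\xi|\leq1/\epsilon$ and $|\xi|>1/\epsilon$ separately, we get $\|V_\lin\|_X\lesssim\rho$.

Each nonlinear term is bounded on the Fourier side by $(k+|\xi|)^{-1}$ times one of
\[
|\widehat{fg}|,\qquad\epsilon\la\epsilon\xi\ra^{-1}|\widehat{fg'}|,\qquad\epsilon\la\epsilon\xi\ra^{-1}|\widehat{fgh}|,
\]
where $f,g,h\in\{A,B\}$. Using $\la x+y\ra\lesssim\la x\ra\la y\ra$ and Cauchy--Schwarz, the first two are $\lesssim\la\epsilon\xi\ra^{-1/2}\|f\|_X\|g\|_X$. Sobolev embedding gives
\eq{L3}{
\|f\|_{L^3}\lesssim\|f\|_{\dot H^{1/6}}\lesssim\epsilon^{-\frac16}\|f\|_X,
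}
so the third is $\lesssim\epsilon^{1/2}\la\epsilon\xi\ra^{-1}\|f\|_X\|g\|_X\|h\|_X$. Now $\|(k+|\xi|)^{-1}\|_{L^2}\simeq k^{-1/2}$ and $\epsilon\leq1/k$. We therefore have a contraction on a ball of radius $O(\rho)$ in $X$, and the fixed point obeys the second part of \eqref{V bounds}.
\end{proof}

This lemma only reaches frequencies up to $1/\epsilon$. For the rest we use the following.

\begin{lem}\label{l:high}
Let $-1<s<-\frac12$. If $v$ is a smooth solution of \eqref{gB} with $\epsilon E_\epsilon(v_0)\ll1$, then
\[
\sup_{t\in\R}\|v(t)\|_{H^s_{1/\epsilon}}\lesssim_s\|v_0\|_{H^s_{1/\epsilon}}+\epsilon^{-s-\frac12}E_\epsilon(v_0).
\]
\end{lem}
\begin{proof}
By scaling we may take $\epsilon=1$. Put $\eta=\|v_0\|_{H^{-1/2}}$, so that $\|v(t)\|_{H^{-1/2}}\lesssim\eta$ by \eqref{E}. For real $|\kappa|\geq2$, let
\[
\mathsf A(\kappa):=iR_0^{1/2}(q\p+\p q+r)R_0^{1/2},
\]
where $R_0$ has symbol $(\xi^3+\xi+i\kappa^3-i\kappa)^{-1}$. By \cite[Proposition 3.3]{HG}, the series
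\[
\alpha(\kappa):=\sum_{j\geq2}\tfrac{(-1)^j}j\tr\mathsf A(\kappa)^j
\]
converges and is conserved, and for $\kappa\geq2$,
\[
\tfrac12\sum_\pm\tr\mathsf A(\pm\kappa)^2=\frac{2\kappa}{3\kappa^2-1}\int\frac{(4+\xi^2)|\hat q|^2+3|\hat r|^2}{\xi^4+(3\kappa^2+2)\xi^2+(3\kappa^2-1)^2}\,d\xi.
\]
The integral of this expression against $\kappa^{2s+2}\,d\kappa$ over $[2,\infty)$ is $\simeq_s\|v\|_{H^s}^2$.

The Fourier kernel of $\mathsf A(\pm\kappa)$ is bounded by a multiple of the symmetric function
\[
\cK_\kappa(\xi,\zeta):=\frac{(1+|\xi|+|\zeta|)\,|\hat v(\xi-\zeta)|}{(\kappa+|\xi|)^{3/2}(\kappa+|\zeta|)^{3/2}}\lesssim\frac{\la\xi-\zeta\ra^{-1/2}|\hat v(\xi-\zeta)|}{(\kappa+\min\{|\xi|,|\zeta|\})^{3/2}}.
\]
Hence $\|\cK_\kappa\|_{L^2}\lesssim\kappa^{-1}\|v\|_{H^{-1/2}}$, and the terms with $j\geq4$ sum to $O(\kappa^{-4}\eta^4)$.

The cubic trace is bounded by a multiple of the integral of $\cK_\kappa(\xi_1,\xi_2)\cK_\kappa(\xi_2,\xi_3)\cK_\kappa(\xi_3,\xi_1)$ over $|\xi_1|\leq|\xi_2|\leq|\xi_3|$. Restrict to $\kappa+|\xi_2|\simeq M$, with $M\gtrsim\kappa$ dyadic. The first factor involves only frequencies $\lesssim M$ of $v$, so its $L^2$ norm is $\lesssim\kappa^{-1}M^{-s-1/2}\|v\|_{H^s}$. The second is comparable to $\cK_M$, so its $L^2$ norm is $\lesssim M^{-1}\eta$. The third has $L^2$ norm $\lesssim\kappa^{-1}\eta$. Applying Cauchy--Schwarz and summing in $M$,
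\[
|\tr\mathsf A(\pm\kappa)^3|\lesssim\kappa^{-s-\frac72}\eta^2\|v\|_{H^s}.
\]
Both error terms are integrable against $\kappa^{2s+2}\,d\kappa$. Conservation of $\alpha(\kappa)+\alpha(-\kappa)$ thus gives
\[
\|v(t)\|_{H^s}^2\lesssim_s\|v_0\|_{H^s}^2+\eta^2\bigl(\|v(t)\|_{H^s}+\|v_0\|_{H^s}\bigr)+\eta^4,
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:AP}]
We have $\epsilon E_\epsilon(v_0)\leq\frac1{2C}$, so the solution is global if $C$ is large, and $E_\epsilon(v(t))\lesssim R^2$. By continuity of the flow in $H^{-1/2}$, we may assume that $v$ is smooth.

Consider a time interval containing $0$ on which $\|v(t)\|_{H^{-1}_k}<C_1R$. If $C\gg C_1^2$, then Lemma~\ref{l:inv} applies there with $\rho\simeq C_1R$. By Lemma~\ref{l:mB}, $\int A^2+3B^2$ is conserved for each sign of $\ell$. From \eqref{V bounds} we obtain
\[
\|v(t)\|_{H^{-1}_k}\lesssim\|v_0\|_{H^{-1}_k}+k^{-\frac12}C_1^2R^2\leq\bigl(1+C^{-\frac12}C_1^2\bigr)R.
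\]
Choosing first $C_1$ and then $C$ large, a continuity argument extends this to all $t$. This is the case $s=-1$. The remaining cases follow from \eqref{integrate} with $k'=\frac1{2\epsilon}$ and Lemma~\ref{l:high}.
\end{proof}

Next we show how the correction \eqref{mu} arises. We have $|\widehat{Jq}|\lesssim\epsilon\la\epsilon\xi\ra^{-1}|\hat v|$ and $\epsilon^2|\widehat{Jr}|\lesssim\epsilon|\hat v|$. Arguing as in Lemma~\ref{l:inv}, we find
\eq{mu bound}{
\bigl\|\widehat{\mu_\epsilon[v]}\bigr\|_{L^\infty}\lesssim E_\epsilon(v).
}
In particular, if $E_\epsilon(v)=O(1)$ then $\mu_\epsilon[v]$ is bounded and equicontinuous in $H^s$ for each $s<-\frac12$. By the corresponding bilinear bound, $\mu_\epsilon$ is continuous from $H^{-1/2}$ to these spaces.

\begin{prop}\label{p:identify}
Let $v=v^\epsilon$ be bounded and equicontinuous in $H^{-1}$, with $E_\epsilon(v)=O(1)$. Fix $k$ large and let $(A,B)$ be given by Lemma~\ref{l:inv} with $\ell=\ell_k$. Then
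\[
\|A\|_{L^2}=O(1),\qquad\|B\|_{L^2}=o(1),\qquad\|B\|_{H^{-1}}=O(\epsilon),
\]
and $\cM_k(A)=-\frac43\bigl(v^-+\mu_\epsilon[v]\bigr)+o(1)$ in $H^{-1}$.
\end{prop}
\begin{proof}
By \eqref{V bounds}, $V$ is bounded and equicontinuous in $L^2$. Equation \eqref{inv1} gives $B=O(\epsilon)$ in $H^{-1}$, and so $B=o(1)$ in $L^2$.

Both $\cM_k(A)$ and $v^-+\mu_\epsilon[v]$ are equicontinuous in $H^{-1}$. It therefore suffices to compare them at frequencies $|\xi|\leq N$, with $N$ fixed. Divide \eqref{inv2} by $3\ell$ and use $\sqrt3\epsilon\ell\to1$ and \eqref{L3}. At these frequencies we obtain
\begin{align*}
\cM_k(A)&=-\tfrac23q-\tfrac1{\sqrt3}\epsilon^2r-\tfrac2{\sqrt3}\epsilon AB'+o(1),\\
-\tfrac43\bigl(v^-+\mu_\epsilon[v]\bigr)&=-\tfrac23q-\tfrac1{\sqrt3}\epsilon^2r-\tfrac2{\sqrt3}\epsilon A_0B_0'+o(1),
\end{align*}
where $V_0=(A_0,B_0):=(-Jq,-\epsilon J^2r)$ is bounded in $X$.

We claim that
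\[
|\hat V_\lin-\hat V_0|\lesssim\la\epsilon\xi\ra^{-1}\la\xi\ra^{-1}|\hat v|.
\]
For $|\xi|\leq1/\epsilon$ this follows from \eqref{V bounds}. For $|\xi|>1/\epsilon$, the linear parts of \eqref{inv1} and \eqref{inv2} give
\[
|i\xi\hat A_\lin+\hat q|\lesssim|\epsilon\xi|^{-1}|\hat v|,\qquad|\xi^2\hat B_\lin-\epsilon\hat r|\lesssim\epsilon^{-1}|\hat v|,
\]
which proves the claim. Consequently,
\[
|\epsilon\xi|^{\frac12}|\hat V-\hat V_0|\lesssim\min\{1,|\epsilon\xi|^{\frac12}\}\frac{1+|\hat v|}{\la\xi\ra},
\]
and this is $o(1)$ in $L^2$ by equicontinuity. Finally, for $|\xi|\leq N$, Cauchy--Schwarz yields
\[
\epsilon|\widehat{fg'}(\xi)|\lesssim\Bigl(\bigl\||\epsilon\p|^{\frac12}f\bigr\|_{L^2}+(\epsilon N)^{\frac12}\|f\|_{L^2}\Bigr)\bigl\||\epsilon\p|^{\frac12}g\bigr\|_{L^2}.
\]
Applying this to $(A-A_0)B'$ and $A_0(B-B_0)'$ completes the proof.
\end{proof}

\section{B\"acklund transformations}\label{s:B}

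Fix $\vk\geq1$. For $k\geq1$ and $U\in H^\infty$ in the range of $\cM_k$, define
\[
(\cB_kU)(x):=\bigl(U-2m_k'\bigr)\bigl(x+\tfrac1k\bigr),\qquad\tau:=\tfrac1{12k^3}.
\]
We first show that $\cB_k$ conserves each $\beta_\kappa$ and acts like a time step of length $\tau$ for \eqref{KdV}.

\begin{lem}\label{l:Darboux}
Let $U\in H^\infty$ be in the ranges of $\cM_k$ and $\cM_\kappa$, where $k+\kappa\geq1$. Put $\Gamma=(\p+m_k+m_\kappa)^{-1}1$. Then
\eq{Darboux}{
m_k-m_\kappa=(k^2-\kappa^2)\Gamma,\qquad m_\kappa[U-2m_k']=m_\kappa+(\log\Gamma)'.
}
Moreover, $\beta_\kappa(\cB_kU)=\beta_\kappa(U)$.
\end{lem}
\begin{proof}
Subtracting the two Riccati equations gives the first identity. The function $\tilde m:=m_\kappa+(\log\Gamma)'=1/\Gamma-m_k$ is smooth, with $\tilde m_\infty=\kappa$, and satisfies
\[
\tilde m'+\tilde m^2=m_k^2-m_k'+(m_\kappa-m_k)/\Gamma=U-2m_k'+\kappa^2.
\]
This is the second identity. It follows that
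\[
(\tilde m-\kappa)^2-(m_\kappa-\kappa)^2=-\bigl[2m_k+(\log\Gamma)'+2\kappa\log\Gamma\bigr]',
\]
which has integral zero.
\end{proof}

\begin{lem}\label{l:step}
Let $U\in H^\infty$ satisfy $\beta_\vk(U)\leq K$ and $\beta_k(U)\leq1$, where $k$ is sufficiently large in terms of $\vk$ and $K$. Then, with constants depending only on $\vk$ and $K$,
\begin{align}
\|P_{>k^2}\gamma[U]'\|_{L^2}&\lesssim\beta_k(U)+k^{-1},\label{tail}\\
\bigl\|\gamma[\cB_kU]-\gamma[U]-\tau\cF(U)\bigr\|_{H^{-3}}&\lesssim\tau\bigl(\beta_k(U)+k^{-\frac12}\bigr).\label{step}
\end{align}
\end{lem}
\begin{proof}
Put $\omega=m_k-k$ and $\sigma=\omega+\frac{\gamma'}{2\gamma}$, so that $\|\sigma\|_{L^2}\lesssim1$. The Riccati equations and \eqref{m gamma} give
\[
\sigma'=-2k\omega+\sigma\bigl(\tfrac{\gamma'}{2\gamma}-\omega\bigr)+\tfrac14\gamma^2-\vk^2.
\]
Thus $\|\sigma'\|_{L^2}\lesssim k+\|\sigma'\|_{L^2}^{1/2}$. We conclude that $\|\sigma\|_{H^1}\lesssim k$ and $\|\sigma\|_{L^\infty}\lesssim k^{1/2}$. Since $\gamma'=2\gamma\sigma-2\gamma\omega$, this proves \eqref{tail}.

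Let $\tilde\gamma=\gamma[U-2m_k']$. We have $\gamma=m_\vk-m_{-\vk}$ and $m_k-m_{\pm\vk}=k+\sigma\mp\frac\gamma2$. By \eqref{Darboux} with $\kappa=\pm\vk$,
\[
\tilde\gamma-\gamma=\Bigl[\log\frac{k+\sigma-\gamma/2}{k+\sigma+\gamma/2}\Bigr]'=\Bigl[-\frac\gamma k+\frac{\gamma\sigma}{k^2}-\frac1{k^3}\Bigl(\gamma\sigma^2+\frac{\gamma^3}{12}\Bigr)+H\Bigr]',
\]
where
\[
H=\int_{-\gamma/2}^{\gamma/2}\frac{(\sigma+y)^3}{k^3(k+\sigma+y)}\,dy,\qquad|H-H_\infty|\lesssim k^{-4}\bigl(|\gamma-2\vk|+|\sigma|+|\sigma|^3\bigr).
\]
Hence $\|H'\|_{H^{-2}}\lesssim k^{-7/2}$.

Next, $2k\omega=U-\omega'-\omega^2$. With errors measured in $H^{-1}$, this and \eqref{U gamma} give
\begin{align*}
\frac{\gamma\sigma}{k^2}&=\frac{\gamma'}{2k^2}+\frac{U\gamma}{2k^3}+O(k^{-3}\beta_k),\\
\gamma\sigma^2+\frac{\gamma^3}{12}&=\frac{(\gamma')^2}{4\gamma}+\frac{\gamma^3}{12}+O(\beta_k)=\tfrac13(U+\vk^2)\gamma+\tfrac16\gamma''+O(\beta_k).
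\end{align*}
Therefore, in $H^{-2}$,
\[
\tilde\gamma=\Bigl(1-\frac\p k+\frac{\p^2}{2k^2}-\frac{\p^3}{6k^3}\Bigr)\gamma+\tau\cF(U)+O\bigl(\tau(\beta_k+k^{-\frac12})\bigr).
\]
Now translate by $1/k$. By Taylor's theorem, the first two terms on the right become $\gamma+\tau\cF(U)+O(k^{-4})$ in $H^{-3}$. This proves \eqref{step}.
\end{proof}

Let $U=U^\epsilon\in C^\infty(\R;H^\infty)$ be a family of functions. We call $U$ \emph{tame} if
\[
\beta^*(k):=\limsup_{\epsilon\to0}\sup_{t\in\R}\beta_k(U^\epsilon(t))
\]
is defined and finite for all $k\geq\vk$, and tends to zero as $k\to\infty$. By Lemma~\ref{l:M}, tame families are bounded and equicontinuous in $H^{-1}$. Conversely, any bounded and equicontinuous family is tame once $\vk$ is large enough.

For $|k|\geq1$, we say that $U$ \emph{lifts at $k$} if for small $\epsilon$ there are smooth solutions $(a,b)$ of \eqref{mB} such that $(A,B):=(a^\flat-k,b^\flat-\ell_k)$ satisfies
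\eq{lift}{
\begin{gathered}
\|A\|_{L^2}=O(1),\qquad\|B\|_{L^2}=o(1),\qquad\|B\|_{H^{-1}}=O(\epsilon),\\
\|\cM_k(A)-U\|_{H^{-1}}=o(1).
\end{gathered}
}
In this case $A=\cM_k^{-1}U+o(1)$ in $L^2$, by Lemma~\ref{l:M}. The constructions in the next two lemmas act at fixed time and commute with translations, so we suppress the symbol $\flat$ in their proofs.

\begin{lem}\label{l:change}
If a tame family lifts at some $k$, then it lifts at every $\kappa\in\{-\vk\}\cup[\vk,\infty)$.
\end{lem}
\begin{proof}
Write $\ell=\ell_k$. By Lemma~\ref{l:M}, the function $a_0:=m_\kappa[\cM_k(A)]$ exists for small $\epsilon$ and is bounded in $\kappa+L^2$. The difference $d_0:=a_0-a$ satisfies
\[
d_0'+(a+a_0)d_0=\kappa^2-k^2.
\]
This bounds $d_0'$ in $L^1+L^2$, hence $d_0$ in $L^\infty$, and then $d_0$ in $\R+H^1$.

We seek $(d,e)$ with $(d_\infty,e_\infty)=(\kappa-k,\ell_\kappa-\ell)$ such that $\Delta\cP=0$ and $\Delta\cR$ is constant. By \eqref{diff}, this means
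\[
(\p+\bar a\pm3\bar b)(d\pm e)=\pm n,\qquad(\p+2\bar a)n-\tfrac12e(e^2-d^2)=\text{const}.
\]
Introduce unknowns $\phi,g_+,g_-$ by
\[
n=3\ell\nu,\qquad\nu=d_0+\phi,\qquad d\pm e=\nu+g_\pm.
\]
The system becomes
\eq{fixed}{
\begin{aligned}
g_\pm&=-(\p\pm3\ell)^{-1}\Bigl[\nu'+\bigl(\bar a\pm3(\bar b-\ell)\bigr)(d\pm e)\Bigr],\\
\phi&=(\p+2a_0)^{-1}\Bigl[c_\epsilon-\phi^2-\tfrac12(g_++g_-)\nu+\tfrac1{6\ell}e(e^2-d^2)\Bigr],
\end{aligned}
}
where $c_\epsilon$ is a constant.

The prescribed $d_\infty$ and $e_\infty$ determine $n_\infty=\bar a_\infty e_\infty+3\bar b_\infty d_\infty$. They thus determine $\phi_\infty$ and $(g_\pm)_\infty$, which are $O(\epsilon)$. These constants satisfy the constant part of the first equation, because $\cP(k,\ell_k)=\cP(\kappa,\ell_\kappa)$. We choose $c_\epsilon=O(\epsilon)$ so that they also satisfy that of the second. The right side of \eqref{fixed} then preserves the prescribed constant parts.

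We solve \eqref{fixed} among functions with these constant parts, in the ball
\[
\|\phi\|_{\R+H^1}+\epsilon^{-\frac14}\sum_\pm\|g_\pm\|_{\R+(L^2\cap L^\infty)}\leq\epsilon^{\frac18}.
\]
On this ball, the first bracket is bounded and Lipschitz with values in $\R+L^2$. The operator $(\p\pm3\ell)^{-1}$ maps this space to $\R+(L^2\cap L^\infty)$ with norm $O(\epsilon^{1/2})$. In the weighted norm, the first right side thus has size and Lipschitz constant $O(\epsilon^{1/4})$. By Lemma~\ref{l:res}, the second has size $O(\epsilon^{1/4})$ and Lipschitz constant $O(\epsilon^{1/8})$. So there is a fixed point for small $\epsilon$, and it is smooth.

The Miura image of $(a+d,b+e)$ solves \eqref{p sys}, so this pair solves \eqref{mB} by Lemma~\ref{l:mB}. We have $a+d-a_0=o(1)$ in $L^2$. Also $e-e_\infty=O(\epsilon)$ in $L^2$, because $2e=g_+-g_-$ and $\|(\p\pm3\ell)^{-1}\|_{L^2\to L^2}=O(\epsilon)$. Hence \eqref{lift} holds at $\kappa$.
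\end{proof}

\begin{lem}\label{l:reflect}
Suppose that a tame family $U$ lifts at $k$, through $(a,b)$. Then there is a smooth $\theta$, with $\theta=o(1)$ in $L^2$ and $\theta=O(\epsilon)$ in $H^{-1}$, such that $(-a+\frac\theta2,b+\frac\theta2)$ solves \eqref{mB}. In particular, if $k\geq\vk$ then $\cB_kU$ lifts at $-k$.
\end{lem}
\begin{proof}
In terms of $\Psi=a+i\sqrt3b$, the system \eqref{mB} reads
\[
i\sqrt3\epsilon\Psi_t=\Psi''-(\bar\Psi^2)'.
\]
This is invariant under multiplication of $\Psi$ by $\exp(2\pi i/3)$. So $(-\frac{a+3b}2,\frac{a-b}2)$ is also a solution. Its operator \eqref{factor} is
\eq{rotated}{
(\p-b-a)(\p-b+a)(\p+2b).
}

We now exchange the last two factors. Put $\lambda=3\ell_k-k\simeq\epsilon^{-1}$ and $Y=3B-A$, and define
\[
\chi:=-(\p+\lambda+Y)^{-1}Y,\qquad\theta:=\bigl(\log(1+\chi)\bigr)'.
\]
By Lemma~\ref{l:res}, $\|\chi\|_{L^\infty}=O(\epsilon^{1/2})$ and $\|\chi\|_{L^2}=O(\epsilon)$. So $\theta$ is well defined, and it is $O(\epsilon)$ in $H^{-1}$. The identity $A=(\p+2k)^{-1}(\cM_k(A)-A^2)$ shows that $Y$ is equicontinuous in $L^2$. Hence
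\[
\chi'=-\p(\p+\lambda)^{-1}(Y+Y\chi)=o(1)\quad\text{in }L^2,
\]
and the same is true of $\theta$.

Differentiating $(\p+3b-a)(1+\chi)=\lambda$ gives
\[
\theta'+\theta^2+(3b-a)\theta+(3b-a)'=0.
\]
This is equivalent to
\[
(\p-b+a)(\p+2b)=(\p+2b+\theta)(\p-b+a-\theta).
\]
Thus \eqref{rotated} is also the operator \eqref{factor} of $(-a+\frac\theta2,b+\frac\theta2)$. By Lemma~\ref{l:mB}, this pair solves \eqref{mB}. The last claim follows from $\cM_{-k}(-A)=\cM_k(A)-2A'$ and a translation.
\end{proof}

The next lemma averages out the counterpropagating wave.

\begin{lem}\label{l:Green}
If a tame family $U$ lifts at some $k$, then for every $T>0$,
\eq{Green}{
\lim_{\epsilon\to0}\sup_{|t|\leq T}\Bigl\|\gamma[U(t)]-\gamma[U(0)]-\int_0^t\cF(U(t'))\,dt'\Bigr\|_{H^{-3}}=0.
}
\end{lem}
\begin{proof}
Lift $U$ at $-\vk$ using Lemma~\ref{l:change}, and apply Lemma~\ref{l:reflect}. In the moving frame this gives $(a,b)=(\vk+A,\ell_\vk+B)$ with $a=-m_{-\vk}[U]+o(1)$ in $L^2$, and with $B$ as in \eqref{lift}. Therefore
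\[
U_1:=a^2-a'-\vk^2=U+o(1)\ \text{ in }H^{-1},\qquad g:=\frac1{(\p+2a)^{-1}1}=\gamma[U]+o(1)\ \text{ in }H^1.
\]
Put $h=\epsilon/4$ and $z=\frac{4\sqrt3}\epsilon b-\frac4{\epsilon^2}$. In the moving frame, \eqref{mB} becomes
\[
a_t=(z'+2az)',\qquad h^2z_t=(a^2-a'-z-h^2z^2)'.
\]
Here $z_\infty=-2\vk^2+o(1)$. The function $Z:=z-z_\infty=\sqrt3B/h$ is $O(1)$ in $H^{-1}$ and $o(1/h)$ in $L^2$.

The second equation says that $h^2Z_t=F'$, where
\[
F:=U_1-Z-h^2(2z_\infty Z+Z^2)=U-Z+o(1)\quad\text{in }H^{-1}.
\]
By \eqref{transport},
\[
g_t=(2zg)'=\cF(U)-2(Fg)'+o(1)\quad\text{in }H^{-2}.
\]
It remains to show that $\int_0^t(Fg)'=o(1)$ in $H^{-3}$ for $|t|\leq T$.

Let $I(t)=\int_0^tF$. Then $I=O(1)$ in $H^{-1}$, and $I'=h^2(Z(t)-Z(0))=o(h)$ in $L^2$. Hence $I=O(1)$ in $L^2$ and $I=o(1)$ in $L^\infty$. It follows that $\|Ig\|_{L^\infty}+\|(Ig)'\|_{L^2}=o(1)$. Integrating by parts in time and using $g_t=(2zg)'$,
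\[
\int_0^t(Fg)'\,dt'=(Ig)'(t)-2\int_0^t\bigl[z_\infty Ig'+(ZIg)'-ZI'g\bigr]'\,dt'.
\]
The terms $(Ig)'$ and $Ig'$ are $o(1)$ in $L^2$. The term $ZIg$ is $o(1)$ in $H^{-1}$, and $ZI'g$ is $o(1)$ in $L^1$. This proves the lemma.
\end{proof}

We can now compare the two flows.

\begin{prop}\label{p:compare}
Let $U$ and $\tilde U$ be tame families, each of which either lifts at some $k$ or consists of solutions of \eqref{KdV}. If $U(0)-\tilde U(0)=o(1)$ in $H^{-1}$, then $U-\tilde U=o(1)$ in $C([0,T];H^{-1})$ for every $T>0$. Moreover,
\eq{time}{
\lim_{\delta\to0}\limsup_{\epsilon\to0}\sup_{0\leq t\leq\delta}\|U(t)-U(0)\|_{H^{-1}}=0.
}
\end{prop}
\begin{proof}
Fix $k$ large and put $U_j=\cB_k^jU$. By Lemma~\ref{l:Darboux}, each $U_j$ is tame, with the same function $\beta^*$ as $U$. If $U$ lifts, then so does each $U_j$, by Lemmas~\ref{l:change} and~\ref{l:reflect}. If $U$ solves \eqref{KdV}, then so does each $U_j$, by Lemma~\ref{l:KdV}. In either case each $U_j$ satisfies \eqref{Green}. Below, implicit constants depend only on $\vk$ and $\beta^*(\vk)$, and $o(1)$ is uniform on bounded time intervals.

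Let $W_1,W_2$ be values of these families at any two times. Splitting at frequency $\kappa^2$ and using \eqref{tail}, for all $\kappa$ larger than some $\kappa_1$ we have
\[
\|W_1-W_2\|_{H^{-1}}\lesssim\kappa^8\|\gamma[W_1]-\gamma[W_2]\|_{H^{-3}}+\beta^*(\kappa)+\kappa^{-1}+o(1).
\]
Define $\Omega(\delta):=\inf_{\kappa\geq\kappa_1}[\kappa^8\delta+\beta^*(\kappa)+\kappa^{-1}]$, which tends to zero with $\delta$. Then
\eq{upgrade}{
\|\gamma[W_1]-\gamma[W_2]\|_{H^{-3}}\lesssim\delta+o(1)\quad\Longrightarrow\quad\|W_1-W_2\|_{H^{-1}}\lesssim\Omega(\delta)+o(1).
}
Since $\cF$ is bounded, \eqref{Green} and \eqref{upgrade} give
\eq{modulus}{
\|U_j(t)-U_j(t')\|_{H^{-1}}\lesssim\Omega(\delta)+o(1)\qquad\text{whenever }|t-t'|\leq\delta.
}
This proves \eqref{time}.

Since $\cF$ is Lipschitz, inserting \eqref{modulus} into \eqref{Green} yields
\[
\bigl\|\gamma[U_j(t+\tau)]-\gamma[U_j(t)]-\tau\cF(U_j(t))\bigr\|_{H^{-3}}\lesssim\tau\Omega(\tau)+o(1).
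\]
Comparing with \eqref{step}, we find
\[
\bigl\|\gamma[U_j(t+\tau)]-\gamma[U_{j+1}(t)]\bigr\|_{H^{-3}}\lesssim\tau\delta_k+o(1),\qquad\delta_k:=\Omega(\tau)+\beta^*(k)+k^{-\frac12}.
\]
Note that $\delta_k\to0$ as $k\to\infty$. Given an integer $n\leq T/\tau$, sum this estimate over $0\leq j<n$ with $t=(n-j-1)\tau$. The sum telescopes, and the number of terms is bounded independently of $\epsilon$. Hence
\[
\bigl\|\gamma[U(n\tau)]-\gamma[\cB_k^nU(0)]\bigr\|_{H^{-3}}\lesssim T\delta_k+o(1).
\]
Using \eqref{upgrade} and \eqref{modulus} once more,
\[
\limsup_{\epsilon\to0}\sup_{0\leq t\leq T}\bigl\|U(t)-\cB_k^{\lfloor t/\tau\rfloor}U(0)\bigr\|_{H^{-1}}\lesssim\Omega(T\delta_k)+\Omega(\tau).
\]
The analogous estimate holds for $\tilde U$. By Lemmas~\ref{l:M} and~\ref{l:Darboux}, each $\cB_k^n$ is Lipschitz in $H^{-1}$ on sets where $\beta_k$ is bounded. So $\cB_k^nU(0)-\cB_k^n\tilde U(0)=o(1)$ for fixed $k$ and $n$. Letting $\epsilon\to0$ and then $k\to\infty$ completes the proof.
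\end{proof}

\section{The long wave limit}\label{s:LW}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Global existence follows from Theorem~\ref{t:AP}. For fixed $\epsilon$, both flows and the map $\mu_\epsilon$ depend continuously on $v_0^\epsilon\in H^{-1/2}$. Replacing $v_0^\epsilon$ by $P_{\leq N(\epsilon)}v_0^\epsilon$, with $N(\epsilon)$ large enough, changes every quantity in the statement by at most $\epsilon$ in $C([-T,T];H^s)$. So we may assume that the data are smooth.

The system \eqref{gB} has the symmetries
\[
(q,r)(t,x)\mapsto(q,r)(-t,-x),\qquad(q,r)(t,x)\mapsto(q,-r)(-t,x).
\]
The first reflects $v^\pm$ and $\mu_\epsilon$. The second exchanges $v^+$ with $v^-$ and changes the sign of $\mu_\epsilon$. The equations \eqref{KdVpm} transform in the same way. It therefore suffices to prove (i) for the lower sign and $t\geq0$.

Set
\[
U:=-\tfrac43\bigl(v^{\epsilon,-}+\mu_\epsilon[v^\epsilon]\bigr)^\flat,\qquad\tilde U:=-\tfrac43(\tilde w^{\epsilon,-})^\flat.
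\]
By Theorem~\ref{t:AP}, \eqref{E}, and \eqref{mu bound}, both $v^\epsilon$ and $U$ are bounded and equicontinuous in $H^s$, uniformly for $t\in\R$. So is $\tilde U$, by the remark following Lemma~\ref{l:KdV}. Choose $\vk$ so large that $U$ and $\tilde U$ are tame and Lemma~\ref{l:inv} applies to $v^\epsilon(t)$ with $k=\vk$.

By Lemma~\ref{l:mB} and Proposition~\ref{p:identify}, $U$ lifts at $\vk$. The family $\tilde U$ solves \eqref{KdV}, and $U(0)=\tilde U(0)$. Proposition~\ref{p:compare} gives $U-\tilde U\to0$ in $C([0,T];H^{-1})$, and equicontinuity upgrades this to $H^s$. This proves (i).

For (ii), write $\mu=\mu_\epsilon[v_0^\epsilon]$. If $\mu\to0$ in $H^s$, then Proposition~\ref{p:compare}, applied to two families of solutions of \eqref{KdV}, and equicontinuity give $\tilde w^{\epsilon,\pm}-w^{\epsilon,\pm}\to0$ in $C([-T,T];H^s)$. So \eqref{conv u} follows from (i).

Conversely, assume \eqref{conv u}. By (i), $\sum_\pm(\tilde w^{\epsilon,\pm}-w^{\epsilon,\pm})\to0$ in $C([-T,T];H^{-1})$. Put $c=\frac2{\sqrt3}$. By \eqref{time}, for $0\leq t\leq\delta$ the difference $(\tilde w^{\epsilon,\pm}-w^{\epsilon,\pm})(t)$ equals $\mp\mu(\,\cdot\mp ct/\epsilon^2)$ up to an error in $H^{-1}$ that vanishes as $\epsilon\to0$ and then $\delta\to0$. Thus
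\[
\lim_{\delta\to0}\limsup_{\epsilon\to0}\frac1\delta\int_0^\delta\!\int_\R\sin^2\Bigl(\frac{ct\xi}{\epsilon^2}\Bigr)\frac{|\hat\mu(\xi)|^2}{1+\xi^2}\,d\xi\,dt=0.
\]
Since $\hat\mu$ is uniformly bounded, dominated convergence shows that this average is $\frac12\|\mu\|_{H^{-1}}^2+o(1)$ for each $\delta$. So $\mu\to0$ in $H^{-1}$, and hence in $H^s$ by equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
First let $s<-\frac12$. By \eqref{sub}, \eqref{E}, and \eqref{mu bound}, $\mu_\epsilon[v^\epsilon(t)]\to0$ in $H^s$, uniformly in $t$. As in the previous proof, $\tilde w^{\epsilon,\pm}-w^{\epsilon,\pm}\to0$. So \eqref{conv} follows from Theorem~\ref{t:crit}(i).

Now let $s\geq-\frac12$. We already know \eqref{conv} in $H^{-1}$, so it suffices to prove boundedness and equicontinuity in $H^s$ on $[-T,T]$. Equicontinuity is equivalent to uniform continuity under translations. It is therefore preserved by Lipschitz maps that commute with translations, and this settles the matter for $w^\epsilon$.

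For $v^\epsilon$, we use \cite[Theorem 2.1]{HG}. Given $R\geq1$, it provides $T_0\simeq R^{-3}$ such that, uniformly for $\epsilon\leq1/R$ and $|t|\leq T_0$, the flow of \eqref{gB} is Lipschitz in $H^s$ on $H^s$-bounded subsets of $\{\|v\|_{H^{-1/2}}\leq R\}$. Take
\[
R=1+\limsup_{\epsilon\to0}\sup_{t\in\R}\|w^\epsilon(t)\|_{H^{-\frac12}}.
\]
Then $v^\epsilon$ is bounded and equicontinuous in $H^s$ on $[-T_0,T_0]$, so \eqref{conv} holds there. In particular, $\|v^\epsilon(\pm T_0)\|_{H^{-1/2}}\leq R$ for small $\epsilon$, and we may iterate.

The last assertion of the theorem follows from the continuity of the KdV flow in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Parts (i) and (ii) use the high $\times$ high $\to$ low interaction that also underlies the ill-posedness results of \cite{Kis,Mol}. Let $f\neq0$ be a real Schwartz function with $\hat f$ supported in $[-1,1]$. Put $N=\exp(1/\epsilon)$ and
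\[
q_0=(\epsilon N)^{-\frac12}\bigl(f\cos Nx\bigr)',\qquad r_0=\epsilon^{-2}(\epsilon N)^{\frac12}\bigl(f\cos Nx\bigr)'.
\]
For $-1\leq s\leq-\frac12$ we have
\[
\|v_0^\epsilon\|_{H^s}\lesssim\epsilon^{-\frac12}N^{s+\frac12}\|f\|_{L^2}.
\]
So $v_0^\epsilon\to0$ in $H^s$ for $s<-\frac12$, and $\epsilon\|v_0^\epsilon\|_{H^{-1/2}}^2\lesssim\|f\|_{L^2}^2$. On the other hand,
\[
\mu_\epsilon[v_0^\epsilon]=\Lambda_\epsilon^{-1}\bigl(f^2\cos^2Nx\bigr)\longrightarrow\tfrac{\sqrt3}4f^2\quad\text{in }H^{-1}.
\]
By Theorem~\ref{t:crit}(i) and the continuity of the KdV flow,
\[
u^\epsilon(1)=W^+\bigl(\cdot-\tfrac2{\sqrt3\epsilon^2}\bigr)+W^-\bigl(\cdot+\tfrac2{\sqrt3\epsilon^2}\bigr)+o(1)\quad\text{in }H^{-1}.
\]
Here $W^\pm$ are independent of $\epsilon$; they are the KdV evolutions of $\mp\frac{\sqrt3}4f^2$ in their respective moving frames. By the Riemann--Lebesgue lemma,
\[
\|u^\epsilon(1)\|_{H^{-1}}^2\longrightarrow\|W^+\|_{H^{-1}}^2+\|W^-\|_{H^{-1}}^2.
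\]
The limit is positive because the KdV flow is invertible. Taking $f$ small proves (i).

For (ii), replace $f$ by $nf$. The limit above tends to infinity with $n$, because the inverse KdV flow preserves boundedness in $H^{-1}$. Letting $n=n(\epsilon)\to\infty$ sufficiently slowly gives the required data.

For (iii), we use \cite[Theorem 1.1]{Mol}. For $s<-1$, it gives $f\in H^\infty$ at which the KdV solution map is discontinuous from $H^\infty$, with the $H^s$ topology, to $\mathcal D'((0,1)\times\R)$. After rescaling, there are $f_n,f\in H^\infty$ and $c,T>0$ such that $f_n\to f$ in $H^s$, while the corresponding solutions of \eqref{KdVpm} with the lower sign differ by at least $c$ in $C([0,T];H^s)$. This difference does not depend on $\epsilon$.

Apply Theorem~\ref{t:main} in $H^{-1}$ to each fixed datum $(0,f_n)$. If $n(\epsilon)\to\infty$ sufficiently slowly, then $v_0^\epsilon=(0,f_{n(\epsilon)})$ satisfies \eqref{sub} and converges in $H^s$ to $w_0=(0,f)$. Yet the supremum in \eqref{conv u} is at least $c/2$ for all small $\epsilon$.
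\end{proof}

\end{document}
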